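# Secure Multiparty Sampling from Correlated Sources: A Complete Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$ users who observe correlated sources and communicate over private links. They want a sample from a target distribution such that no coalition in a given adversary structure learns more than its own part of the sample. For every $k$, all finite alphabets and every adversary structure, we show that this is possible with vanishing error if and only if no two-party cut rules it out. The same single-letter condition is necessary and sufficient against byzantine users, when broadcast and a public coin are available and the protocol may abort. The special case with no source settles the secure samplability problem, which had been solved for three users and for four users with binary outputs.

## I. Introduction

In the secure sampling problem, distributed users generate jointly distributed random variables, one for each user. A coalition must learn nothing about the remaining variables beyond what its own variables imply. The users may start from samples of a correlated source. The basic question is which target distributions can be obtained from which sources.

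For two users the answer is known. Call a pair of random variables *trivial* if they are independent given their Gács–Körner common part [1]. A trivial source, or no source, yields exactly the trivial targets [2], [3]. Every non-trivial source yields all targets [4], [5]. The answer is also known when a majority of the users is honest: every target can be sampled with no source [6], [7].

With many users and no honest majority, the question has remained open even when there is no source. Prabhakaran and Prabhakaran [8] studied it in 2012. A necessary condition is that the target be trivial whenever the users are merged into two groups. In 2026, Anilkumar, Jain, Prabhakaran and Prabhakaran [9] proved this condition sufficient for four users with binary outputs, extending an earlier result for three users.

In this paper we answer the question in general. Each pair of possible coalitions that together contain all the users defines a two-party cut. Our main result (Theorem 4) is:

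> A target can be securely sampled from a source if and only if the target is trivial across every cut across which the source is trivial.

This determines which targets need no source and which sources yield every target. It also shows that every multiparty source is equivalent to a collection of oblivious transfers between groups of users.

Our starting point is the work of Anilkumar, Sangwan, Narayanan and Prabhakaran [10], who determined what a trusted decoder can learn about correlated sources from byzantine users. We ask what the users themselves can obtain from such sources when nobody is trusted to see the observations. Given broadcast and a public coin, and allowing aborts, the answer is the same for byzantine users as for users who follow the protocol.

The two familiar sampling methods do not extend to the general case. One needs an honest majority. The other adds up random codewords, and needs the target to have a group structure. Our scheme instead constructs a finite group that acts on the support of the target. Each set of users that could be the honest set draws a random coset in this group, and the cosets are compared in pairs. The key lemma states that if the pairs the users *can* compare privately all intersect, then all the cosets meet in exactly one element. That element determines the sample.

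We study feasibility only, and the group can be very large. Unlike the decoder of [10], our byzantine protocol does not identify a malicious user when it aborts.

*Related works.* The closest works are [8] and [9]. Our converse is the partition argument of Chor and Kushilevitz [11] combined with the two-party impossibility result of [2], [3]. We include a proof for completeness. For functions of private inputs, Chor and Ishai [12] showed that partition arguments do not characterize privacy, so sampling behaves differently. Hirt and Maurer [13] treated general adversary structures in which no two coalitions cover the users. Kraschewski, Maji, Prabhakaran and Sahai [14] characterized two-party completeness against active adversaries. Kumaresan, Raghuraman and Sealfon [15] treated networks of pairwise oblivious transfer channels.

We borrow two tools. The first is the notion of a retractable group, as used by Auinger, Bitterlich and Otto [16]. The case of our coset lemma in which all pairs intersect is a form of their 3-acyclicity property. The second is the observation of Fitzi, Wolf and Wullschleger [17], also central to [10], that a typicality test forces a report to preserve a minimal sufficient statistic.

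## II. Notation

We write $[k]=\{1,\dots,k\}$, $H^c=[k]\setminus H$ and $x_H=(x_i)_{i\in H}$. All alphabets are finite. For a probability mass function (p.m.f.) $R$ of $k$ variables, $R(\cdot|x_{H^c})$ is the conditional p.m.f. of the variables in $H$ given the others. Conditional p.m.f.s given null events are fixed arbitrarily. The law of a random variable $Z$ is $P_Z$, total variation distance is $d_{\rm TV}$, and $\|\cdot\|$ is the Euclidean norm. The indicator vector of a symbol $u$ is $e_u$. The *type* of a sequence is its empirical distribution.

Permutations and groups act on the right, so $\omega g$ is the image of $\omega$ under $g$. The subgroup generated by a set $S$ is $\langle S\rangle$.

## III. Problem Statement

An *adversary structure* $\mathbb A$ is a collection of proper subsets of $[k]$ that contains $\varnothing$ and at least one other set. The threshold case is $\mathbb A=\{A:|A|\le s\}$ with $1\le s<k$. The members of
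$$\mathcal H=\{A^c:A\in\mathbb A\}$$
are called *honest sets*. Note that $[k]\in\mathcal H$ and $h:=|\mathcal H|\ge2$.

The *source* $P$ is the p.m.f. of $X=(X_1,\dots,X_k)$. The *target* $Q$ is the p.m.f. of $Y=(Y_1,\dots,Y_k)$. Having no source corresponds to a constant $X$.

In a protocol, user $i$ observes its part $X_i^n$ of $n$ i.i.d. samples of $P$, and has an independent private random variable. The users exchange fixed-length bit strings over private authenticated links for a fixed number of synchronous rounds. User $i$ then outputs $\hat Y_i$. The *view* $V_A$ of a set $A$ consists of its members' samples, randomness and messages.

**Definition 1.** A protocol is *$\epsilon$-private* if $d_{\rm TV}(P_{\hat Y},Q)\le\epsilon$ and, for every nonempty $A\in\mathbb A$ with $H=A^c$,
$$d_{\rm TV}\big(P_{V_A\hat Y_A\hat Y_H},\;P_{V_A\hat Y_A}\,Q_{Y_H|Y_A}\big)\le\epsilon. \tag{1}$$
We say $Q$ is *privately samplable* from $P$ if such a protocol exists for every $\epsilon>0$.

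The left side of (1) does not increase if $V_A$ is replaced by a randomized function of itself. It changes by at most $2\eta$ if the joint law changes by $\eta$. Let $S$ be the channel $P_{V_A|\hat Y_A}$. By the triangle inequality, an $\epsilon$-private protocol has the usual simulation property
$$d_{\rm TV}\big(P_{V_A\hat Y_H},\,P_{S(Y_A)Y_H}\big)\le2\epsilon. \tag{2}$$

In the byzantine model, an unbounded adversary controls a set $A\in\mathbb A$ chosen in advance. In each round it may wait for the honest users' messages to it before sending its own. Malformed messages are replaced by defaults. The users also have a broadcast channel and a *public coin*, which announces fresh uniform values at prescribed rounds. The honest users may abort, which we denote by $\hat Y_H=\bot$.

**Definition 2.** A protocol is *$\epsilon$-robust* if the following hold.

1. When all users follow the protocol, $d_{\rm TV}(P_{\hat Y},Q)\le\epsilon$.
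2. For every nonempty $A\in\mathbb A$ and every strategy of the adversary, there is a channel from $Y_A$ to a pair $(V',F)$ such that $(V_A,\hat Y_H)$ is within $\epsilon$ of $(V',Y'_H)$ in total variation. Here $H=A^c$, and $Y'_H=Y_H$ if $F=0$ and $Y'_H=\bot$ otherwise.

We say $Q$ is *robustly samplable* from $P$ if such a protocol exists for every $\epsilon>0$.

The next section presents the main idea in the simplest setting, in which there is no source and the target is uniform on its support.

## IV. Uniform Targets with No Source

**Definition 3.** Let $H,H'\subseteq[k]$ be disjoint and nonempty. A p.m.f. $R$ *links* $H$ and $H'$ if there are $x,x'$ in its support that agree outside $H'$ and satisfy
$$R(\cdot|x_{H^c})\ne R(\cdot|x'_{H^c}).$$

To interpret this, put $B=(H\cup H')^c$. For each $x_B$, view $R(x_H,x_{H'},x_B)$ as a matrix with rows $x_H$ and columns $x_{H'}$. The sets are not linked exactly when any two columns that are both positive in some row are proportional. Equivalently, after deleting zero rows and columns and reordering, each matrix is block diagonal with positive blocks of rank one. Thus:

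- Linking is symmetric in $H$ and $H'$.
- $R$ does not link $H$ and $H'$ if and only if the pair $(X_{H^c},X_{H'^c})$ is trivial under $R$. The common part is $X_B$ together with the index of the block.
- A linked pair stays linked when either set is enlarged, provided the sets stay disjoint.

**Theorem 1.** Suppose $Q$ is uniform on its support and links no two disjoint honest sets. Then there is a protocol with no source that publicly succeeds with positive probability and, conditioned on success, is $0$-private.

Repeating this protocol until it succeeds samples $Q$ with perfect privacy.

We first describe the target by permutations. Let $\Omega$ be the support of $Q$, and fix a linear order on the alphabet of each $Y_H$. For $y\in\Omega$, let $y\sigma_H$ be obtained from $y$ by replacing $y_H$ with its cyclic successor in the support of $Q(\cdot|y_{H^c})$. Then $\sigma_H$ is a permutation of $\Omega$. It changes only coordinates in $H$, and its orbit through $y$ is $\{y'\in\Omega:y'_{H^c}=y_{H^c}\}$.

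**Lemma 2.** Let $Q$ be any target, and let $H,H'$ be disjoint and not linked by $Q$. Then $\sigma_H$ and $\sigma_{H'}$ commute, and
$$Q(y)\,Q(y\sigma_H\sigma_{H'})=Q(y\sigma_H)\,Q(y\sigma_{H'})\qquad\text{for all }y\in\Omega. \tag{3}$$

*Proof.* Applying $\sigma_{H'}$ changes neither $y_H$ nor $Q(\cdot|y_{H^c})$. Hence it changes neither the successor of $y_H$ nor the ratio $Q(y\sigma_H)/Q(y)$. The same holds with $H$ and $H'$ exchanged. ∎

The next lemma is the main tool. It is proved in Section VII-B.

**Lemma 3.** Let $(\tau_H)_{H\in\mathcal H}$ be permutations of a finite set $\Lambda$. There is a finite group $G=\langle g_H:H\in\mathcal H\rangle$ acting on $\Lambda$, with $g_H$ acting as $\tau_H$, whose subgroups $G^H:=\langle g_{H'}:H'\ne H\rangle$ have the following properties.

(i) For every $\mathcal S\subseteq\mathcal H$, $\ \bigcap_{H\in\mathcal S}G^H=\langle g_{H'}:H'\notin\mathcal S\rangle$.

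(ii) For each $H$, let $C_H$ be a left coset of $G^H$. Suppose $C_H\cap C_{H'}\neq\varnothing$ whenever $\tau_H$ and $\tau_{H'}$ do not commute. Then $\bigcap_{H\in\mathcal H}C_H$ has exactly one element.

Apply the lemma with $\Lambda=\Omega$ and $\tau_H=\sigma_H$. Call the smallest member of an honest set its *leader*.

**Protocol 1.**

1. User 1 draws $\omega_0$ uniformly from $\Lambda$ and sends it to everyone.
2. For each $H\in\mathcal H$, the leader of $H$ draws a uniform left coset $C_H$ of $G^H$ and sends it to the other members of $H$.
3. For every two honest sets that intersect, their smallest common member tells everyone whether $C_H\cap C_{H'}\ne\varnothing$. The protocol succeeds if every answer is yes.
4. On success, user $i$ takes any $\gamma_i\in\bigcap_{H\ni i}C_H$ and outputs the $i$-th coordinate of $\omega_0\gamma_i$.

*Proof of Theorem 1.* By Lemma 2, step 3 tests every pair whose permutations do not commute. By Lemma 3(ii), the successful families of cosets are exactly the families $(\gamma G^H)_{H\in\mathcal H}$, one for each $\gamma\in G$. Given success, $(\omega_0,\gamma)$ is therefore uniform on $\Omega\times G$, and $y=\omega_0\gamma$ has law $Q$.

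By Lemma 3(i), $\gamma_i\in\gamma\langle g_H:i\notin H\rangle$. These generators do not change coordinate $i$, so user $i$ outputs $y_i$.

Now fix $H\in\mathcal H$. No user outside $H$ receives $C_H$. Given success, the view of $H^c$ is a function of $\omega_0$ and $(C_{H'})_{H'\ne H}$. By Lemma 3(i), knowing these cosets is the same as knowing $\gamma\langle g_H\rangle$. Given $\omega_0$ and this coset, $\gamma$ is uniform on the coset, so $y$ is uniform on one orbit of $\sigma_H$. That is, $y_{H^c}$ is fixed and $y_H$ has law $Q(\cdot|y_{H^c})$. ∎

The general result needs three additions. The source is used to compare the cosets of disjoint honest sets. Counters are used to produce non-uniform probabilities. Finally, random checks protect the protocol against byzantine users.

## V. Main Result

**Theorem 4.** For every $k$, adversary structure $\mathbb A$, source $P$ and target $Q$, the following are equivalent.

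(a) $Q$ is privately samplable from $P$.

(b) $Q$ is robustly samplable from $P$.

(c) Any two disjoint honest sets that are linked by $Q$ are linked by $P$.

For disjoint nonempty $H,H'$, let $\mathrm{OT}_{H,H'}$ be the following source. Draw independent uniform bits $m_0,m_1,c$. Every user in $H$ observes $(m_0,m_1)$, every user in $H'$ observes $(c,m_c)$, and the other users observe nothing.

**Corollary 5.** The following hold for both private and robust sampling.

(i) Let $\mathbb A$ consist of all proper subsets of $[k]$. Then $Q$ is samplable with no source if and only if $(Y_H,Y_{H^c})$ is trivial for every $H$.

(ii) Every target is samplable from $P$ if and only if $P$ links every two disjoint honest sets.

(iii) Let $P'$ be the independent product of the sources $\mathrm{OT}_{H,H'}$ over the pairs of disjoint honest sets linked by $P$. Then each of $P$ and $P'$ is samplable from the other.

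*Proof.* A constant source links nothing, and every linked pair can be enlarged to a linked bipartition. This gives (i).

The source $\mathrm{OT}_{H,H'}$ links $H$ and $H'$. Using it as the target gives the "only if" part of (ii). The "if" part is immediate from (c).

Two distinct points of the support of $\mathrm{OT}_{H,H'}$ differ on all of $H$ or on all of $H'$. So this source links exactly the enlargements of the pair $\{H,H'\}$. An independent product links a pair if and only if one of its factors does. Hence $P$ and $P'$ link the same pairs of honest sets, which gives (iii). ∎

**Remark 1.** Condition (c) can be checked by inspecting $2\times2$ minors of the tables of $P$ and $Q$. The number of operations is polynomial in $|\mathbb A|$ and the sizes of the tables.

**Remark 2.** A source as in Corollary 5(ii) yields any number of oblivious transfers between all pairs of users. These suffice to compute every function of private inputs with security with abort against byzantine users [18].

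**Remark 3.** For arbitrary real probabilities, the vanishing error in Theorem 4 cannot be replaced by zero error. See the Appendix.

## VI. An Example

Take $k=4$ and $s=3$. The users want additive shares of zero in a group that no single user knows. Let $c$ be a uniform bit and let $a$ be uniform on $\mathbb F_5$, independently. Given $(c,a)$, let $(r_1,\dots,r_4)\in\{0,1,2,3\}^4$ be uniform subject to $r_1+r_2+r_3+r_4=0$. The addition is modulo 4 if $c=0$, and is bitwise XOR if $c=1$. The target is
$$Y_i=(c+ai,\;r_i),\qquad i\in[4].$$

**Claim 6.** $Y$ can be sampled with perfect privacy and no source, by repeating Protocol 1. The smaller target $(r_1,\dots,r_4)$ is not privately samplable with no source.

*Proof.* The law of $Y$ is uniform on its support. Any three outputs determine the fourth. Across a split into two pairs, both sides know $(c,a)$ and each pair's sum of the $r_i$, and the two sides are independent given these. So Theorem 1 applies.

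For the smaller target, both $(0,0,0,0)$ and $(0,0,1,1)$ are in the support. The value $(r_1,r_2)=(1,3)$ is possible given $(r_3,r_4)=(0,0)$ and impossible given $(r_3,r_4)=(1,1)$. Thus $\{1,2\}$ and $\{3,4\}$ are linked, and Theorem 4 applies. ∎

## VII. Proof of Theorem 4

We prove (b)⇒(a)⇒(c) in Section VII-A and (c)⇒(a)⇒(b) in Section VII-B.

### A. Converse

*1) Robust sampling implies private sampling.* Run an $\epsilon$-robust protocol with all users following it. Let user 1 toss the public coins, replace broadcasts by messages to everyone, and output default symbols on an abort. An abort has probability at most $\epsilon$.

Fix a nonempty $A\in\mathbb A$ and let $H=A^c$. Apply Definition 2 to the adversary that follows the protocol. It shows that $(V_A,\hat Y_H)$ is within $O(\epsilon)$ of $(V',Y_H)$, where $V'$ is generated from $Y_A$.

Put $\lambda=\mathbb E\|e_{Y_H}-Q(\cdot|Y_A)\|^2$. No predictor of $e_{Y_H}$ from $V'$ has mean squared error below $\lambda$. Hence the predictor $P_{\hat Y_H|V_A}$ of $e_{\hat Y_H}$ has error at least $\lambda-O(\epsilon)$. The predictor $Q(\cdot|\hat Y_A)$ is a function of $V_A$ and has error at most $\lambda+O(\epsilon)$. By orthogonality,
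$$\mathbb E\big\|P_{\hat Y_H|V_A}-Q(\cdot|\hat Y_A)\big\|^2=O(\epsilon).$$
So the left side of (1) is $O(\sqrt\epsilon)$, with a constant that depends only on the alphabet of $Y$.

*2) Private sampling implies (c).* Let $H,H'$ be disjoint honest sets that $P$ does not link. Put $A=H^c$, $A'=H'^c$ and $B=A\cap A'$. Let $K$ be the common part of $X_A$ and $X_{A'}$. It determines $X_B$, and $X_H$ and $X_{H'}$ are independent given $K$.

Consider an $\epsilon$-private protocol. Let $T$ consist of $K^n$, the randomness of the users in $B$, and all messages other than those sent within $H$ or within $H'$. Then $T$ is a function of $V_A$, and also of $V_{A'}$.

Given $K^n$ and the randomness of $B$, fixing these messages imposes one condition on the samples and randomness of $H$, and a separate condition on those of $H'$. So $V_A$ and $V_{A'}$ are independent given $T$. In particular $\hat Y_B$, which is a function of each of them, is determined by $T$. The random p.m.f. $\pi=P_{\hat Y|T}$ is therefore a product $\pi_H\times\pi_{H'}\times\pi_B$ with $\pi_B$ a point mass. Moreover $P_{\hat Y_H|V_A}=\pi_H$. Condition (1) becomes
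$$\mathbb E\sum_y\pi(y)\,d_{\rm TV}\big(\pi_H,Q(\cdot|y_A)\big)\le\epsilon,$$
and the same holds for $H'$ and $A'$.

The p.m.f. $\pi$ takes values in a compact set that does not depend on the protocol, and the expression inside the expectation is continuous in $\pi$. Let $\epsilon\to0$ and pass to a weakly convergent subsequence. The limit is a random product p.m.f. $\pi$ with $\mathbb E\pi=Q$ such that, almost surely,
$$\pi(y)>0\quad\Longrightarrow\quad \pi_H=Q(\cdot|y_A)\ \text{ and }\ \pi_{H'}=Q(\cdot|y_{A'}). \tag{4}$$

Let $y,y'\in\Omega$ agree outside $H'$. Since $\mathbb E\pi(y)>0$, some realization satisfies (4) and has $\pi(y)>0$. For this realization $\pi_{H'}(y'_{H'})=Q(y'_{H'}|y_{A'})>0$, so $\pi(y')>0$. Applying (4) to $y$ and $y'$ gives $Q(\cdot|y_A)=\pi_H=Q(\cdot|y'_A)$. Thus $Q$ does not link $H$ and $H'$. ∎

### B. Achievability

*1) Proof of Lemma 3.* Call a group $G$ with generators $(g_v)_{v\in I}$, $I$ finite, *retractable* if for each $v$ it has an endomorphism $\rho_v$ with $\rho_v(g_v)=1$ and $\rho_v(g_u)=g_u$ for $u\ne v$. The subgroup $G^v=\langle g_u:u\neq v\rangle$ is both the image and the set of fixed points of $\rho_v$.

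To construct such a group, take the direct product of copies of the symmetric group of $\Lambda$, one copy for each $\mathcal S\subseteq\mathcal H$. Let the $\mathcal S$-component of $g_H$ be $\tau_H$ if $H\notin\mathcal S$, and the identity otherwise. Let $G$ be generated by the $g_H$, and let it act on $\Lambda$ through the component $\mathcal S=\varnothing$. The map
$$\rho_H:(\gamma_{\mathcal S})_{\mathcal S}\longmapsto(\gamma_{\mathcal S\cup\{H\}})_{\mathcal S}$$
is a homomorphism. It sends $g_H$ to $1$ and fixes the other generators, so $G$ is retractable. Also, $g_H$ and $g_{H'}$ commute whenever $\tau_H$ and $\tau_{H'}$ do.

An element of $\bigcap_{H\in\mathcal S}G^H$ is fixed by the composition of the $\rho_H$, $H\in\mathcal S$. The image of that composition is $\langle g_{H'}:H'\notin\mathcal S\rangle$. The reverse inclusion is clear, so (i) holds. Taking $\mathcal S=\mathcal H$ gives uniqueness in (ii). Existence follows from the next claim.

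**Claim 7.** Let $G$ be retractable with generators $(g_v)_{v\in I}$, and let $C_v$ be a left coset of $G^v$ for each $v$. Suppose that for all $u\ne v$, either $g_u$ and $g_v$ commute or $C_u\cap C_v\ne\varnothing$. Then some element of $G$ lies in every $C_v$.

*Proof.* We use induction on $|I|$. The cases $|I|\le1$ are clear. Form a graph on $I$ by joining $u$ and $v$ when $C_u\cap C_v\neq\varnothing$.

We first show that the cosets of a vertex $v$ and of all its neighbours have a common element. After multiplying all cosets on the left by one element, we may assume $C_v=G^v$. The group $G^v$ is retractable with generators $(g_u)_{u\ne v}$. For $u\ne v$, the set $\rho_v(C_u)$ is a left coset in $G^v$ of $\langle g_w:w\ne u,v\rangle$. Intersecting cosets have intersecting images, so the induction hypothesis applies. It gives $p\in G^v$ that lies in $\rho_v(C_u)$ for all $u\ne v$. If $u$ is a neighbour of $v$, then $C_u=cG^u$ for some $c\in G^v$. Hence
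$$p\in\rho_v(C_u)=c\,\rho_v(G^u)\subseteq cG^u=C_u,$$
as required.

It follows that any two neighbours of a vertex are joined. So each connected component $\mathcal K$ of the graph is complete, and its cosets have a common element $p_{\mathcal K}$.

Generators in different components commute. We can therefore write $p_{\mathcal K}=\prod_{\mathcal K'}p_{\mathcal K,\mathcal K'}$ with $p_{\mathcal K,\mathcal K'}\in\langle g_u:u\in\mathcal K'\rangle$. Put $p^*=\prod_{\mathcal K}p_{\mathcal K,\mathcal K}$. For $v\in\mathcal K$,
$$p_{\mathcal K}^{-1}p^*=\prod_{\mathcal K'\ne\mathcal K}p_{\mathcal K,\mathcal K'}^{-1}\,p_{\mathcal K',\mathcal K'}\in G^v.$$
Thus $p^*\in p_{\mathcal K}G^v=C_v$. ∎

*2) Comparing cosets with the source.* We use the following two-party completeness theorem [5], which builds on [4].

**Fact.** Suppose two parties who follow the protocol share i.i.d. samples of a non-trivial pair. For every finite function $f$ of their inputs and every $\eta>0$, they have a protocol with these properties on all inputs: both obtain the value of $f$ except with probability $\eta$, and each party's view can be simulated within total variation $\eta$ from its input and that value.

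Assume (c). Call two distinct honest sets *adjacent* if they intersect or if $P$ links them. Non-adjacent sets are disjoint and not linked by $Q$, so Lemma 2 applies to them.

Suppose $H,H'$ are disjoint and adjacent. Using fresh samples, the users outside $H'$ send their observations to the leader of $H$. The users outside $H$ send theirs to the leader of $H'$. The two leaders now hold samples of the non-trivial pair $(X_{H'^c},X_{H^c})$. They use the Fact to compute whether $C_H\cap C_{H'}\ne\varnothing$, and tell everyone the answer. The coalitions learn the following from this comparison.

- The coalition $H^c$ sees only what the leader of $H'$ sees. Up to error $O(\eta)$, this can be simulated from $C_{H'}$ and the answer.
- Symmetrically, the view of $H'^c$ can be simulated from $C_H$ and the answer.
- The view of any other coalition is a randomized function of $(C_H,C_{H'})$.

Hence, for every honest set $H''$, the comparisons reveal to its complement nothing beyond their answers and the cosets other than $C_{H''}$, up to error $O(\eta)$.

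*3) Arbitrary probabilities.* Consider the functions $\varphi:\Omega\to\mathbb R$ that satisfy
$$\varphi(y)+\varphi(y\sigma_H\sigma_{H'})=\varphi(y\sigma_H)+\varphi(y\sigma_{H'}) \tag{5}$$
for all $y$ and all non-adjacent $H\neq H'$. By (3), $\log Q$ is such a function. The equations are linear with integer coefficients, so their rational solutions are dense among their real solutions. We can thus choose an integer-valued solution $\nu$ and an integer $m\ge1$ with $\nu/m$ as close to $\log Q$ as we wish. Let $Q'$ be the p.m.f. on $\Omega$ proportional to $e^{\nu(y)/m}$.

Let $D=\max|\nu|$, take an integer $L>D$, and put $M=hL+D+1$. Attach a counter $z_H$ to each honest set:
$$\Lambda=\Big\{(y,z)\in\Omega\times\mathbb Z_M^{\mathcal H}:\ \sum_{H}z_H\equiv\nu(y)\pmod M\Big\}.$$
Let $\tau_H$ replace $y$ by $y\sigma_H$, add $\nu(y\sigma_H)-\nu(y)$ to $z_H$, and leave the other counters unchanged. This is a permutation of $\Lambda$. Each of its orbits projects bijectively onto an orbit of $\sigma_H$. By Lemma 2 and (5), $\tau_H$ and $\tau_{H'}$ commute when $H$ and $H'$ are non-adjacent. Let $G$ be the group given by Lemma 3.

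Identify the integers $-L,\dots,L$ with their residues modulo $M$, which are distinct. Put $w(j)=e^{(j-L)/m}$ on these residues and $w=0$ on the others.

**Protocol 2.** One *trial* consists of the following steps.

1. Carry out steps 1 and 2 of Protocol 1 with the new $\Lambda$ and $G$.
2. Test whether $C_H\cap C_{H'}\ne\varnothing$ for every adjacent pair. A common member does this if there is one. Otherwise the leaders use the comparison above.
3. For each $H$, the leader of $H$ computes the counter $z_H$ of $\omega_0\gamma'$ for some $\gamma'\in C_H$. The choice of $\gamma'$ does not matter, because $G^H$ does not change that counter. The leader accepts with probability $w(z_H)$ and tells everyone whether it accepted.
4. The trial succeeds if all tests pass and all leaders accept. User $i$ then reads off the coordinate $y_i$ of $\omega_0\gamma_i$, for any $\gamma_i\in\bigcap_{H\ni i}C_H$.

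The users run a fixed number of independent trials and take their outputs from the first successful one. If none succeeds, they output default symbols.

We first analyse one trial with ideal comparisons, conditioned on success. Success has positive probability. By Lemma 3(ii), the cosets have a unique common element $\gamma$. Write $(y,z)=\omega_0\gamma$. As in Theorem 1, user $i$ outputs $y_i$.

The probability of $(\omega_0,\gamma)$ is proportional to $\prod_Hw(z_H)$. For each $\gamma$, the map $\omega_0\mapsto\omega_0\gamma$ is a bijection of $\Lambda$. So the probability of $(y,z)$ is also proportional to $\prod_Hw(z_H)$. This product vanishes unless all counters lie in $[-L,L]$. In that case $|\sum_Hz_H-\nu(y)|<M$, so $\sum_Hz_H=\nu(y)$ as integers, and the product equals $e^{(\nu(y)-hL)/m}$.

Fix $H\in\mathcal H$. Let $z^-$ be the vector of the other $h-1$ counters, and let $\theta$ be their sum. We have shown that, on $\Omega\times\{-L,\dots,L\}^{h-1}$,
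$$\Pr(y,z^-)\ \propto\ Q'(y)\,\mathbb 1\{|\nu(y)-\theta|\le L\}. \tag{6}$$
Let $E$ be the event $|\theta|\le L-D$. On $E$ the indicator in (6) equals 1 for every $y$, so $y$ has law exactly $Q'$ given $E$.

At least $(2\lfloor(L-D)/(h-1)\rfloor+1)^{h-1}$ vectors $z^-$ satisfy $E$, and each has total weight 1 in (6). Every other vector of positive weight has $L-D<|\theta|\le L+D$ and weight at most 1. There are at most $4D(2L+1)^{h-2}$ such vectors. For fixed $\nu$, therefore, $\Pr(E^c)=O(1/L)$.

Give the coalition $H^c$ the value $\omega_0$ and all cosets other than $C_H$. This is equivalent to giving it $(\omega_0,\gamma\langle g_H\rangle)$. These data determine the $\tau_H$-orbit of $(y,z)$. Hence they determine $y_{H^c}$, $z^-$ and whether $E$ occurs.

Each point of the orbit is the image of $\omega_0$ under equally many elements of $\gamma\langle g_H\rangle$. So the conditional law on the orbit is proportional to $w(z_H)$. On $E$, we have $w(z_H)=e^{(\nu(y)-\theta-L)/m}$ throughout the orbit. The conditional law of $y_H$ is then exactly $Q'(\cdot|y_{H^c})$.

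Now return to the full protocol. With ideal comparisons, the index of the first success and the contents of the other trials are independent of the contents of that successful trial. By part 2, the real view of $H^c$ is a randomized function of the data just given to it, jointly with the outputs and up to an error that vanishes with $\eta$.

Given $\epsilon>0$, choose the parameters in the following order:

1. $\nu$ and $m$, so that $Q'$ and its conditional p.m.f.s are close to those of $Q$;
2. $L$, so that $\Pr(E^c)$ is small for every $H$;
3. the number of trials, so that one succeeds with high probability;
4. $\eta$, so that the total error of all comparisons is small.

The resulting protocol is $\epsilon$-private. This proves (c)⇒(a). ∎

*4) Byzantine users.* Fix an $\epsilon$-private protocol $\Pi$. We first express it as the conditioning of a source on local events.

Replace each message of $\Pi$ by an independent uniform *key* of the same length, known to its sender and its receiver. Let $U_i$ consist of user $i$'s samples, private randomness and keys. Let $R$ be the law of $U=(U_1,\dots,U_k)$. Put $b_i(U_i)=1$ if every outgoing key of user $i$ equals the message that $\Pi$ prescribes when the incoming keys are treated as received messages. Otherwise put $b_i(U_i)=0$. Let $b=\prod_ib_i$.

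For each value of the samples and private randomness, exactly one assignment of keys gives $b=1$. Hence $R(b=1)>0$, and $R^*:=R(\cdot\,|\,b=1)$ is the joint law of the users' views in $\Pi$.

**Protocol 3.** Let $N$ be large.

1. The users create $N$ copies $U_t=(U_{1,t},\dots,U_{k,t})$, $t\in[N]$, of $U$. To create a key, its sender sends a uniform string to its receiver. After all these strings have been sent, each is XORed with a fresh string from the public coin.
2. Each user $i$ broadcasts $b_i(U_{i,t})$ for all $t$. Let $\beta_t$ be the product of the $k$ bits broadcast for $t$.
3. The public coin assigns each $t$ independently and uniformly to one of the sets $\mathcal T_0,\dots,\mathcal T_k$. For $j\in[k]$ and $t\in\mathcal T_j$, all users report their parts of $U_t$ privately to user $j$. That user checks that the reports agree with the broadcast bits, and that their type is within $N^{-1/3}$ of $R$ in total variation. It broadcasts a complaint if a check fails or $\mathcal T_j$ is empty.
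4. All users abort if anyone complains, or if no $t\in\mathcal T_0$ has $\beta_t=1$. Otherwise the public coin selects $J$ uniformly from $\{t\in\mathcal T_0:\beta_t=1\}$. User $i$ outputs what $\Pi$ outputs on the view $U_{i,J}$.

If all users are honest, the probability of an abort tends to zero as $N\to\infty$. Given no abort, $U_J$ has law $R^*$. This gives the first part of Definition 2.

Now fix a nonempty $A\in\mathbb A$, let $H=A^c$, and fix a strategy of the adversary. All $o(1)$ terms below are as $N\to\infty$ and are uniform over strategies.

For the analysis, define $U_{A,t}$ from the true samples of $A$ and the keys between $A$ and $H$ as held by their honest endpoints. Draw its remaining components afresh. The coin is added after the strings are sent, so the keys are uniform and the $U_t$ are i.i.d. with law $R$. The coin strings used for keys inside $H$ are independent of those keys, because the adversary does not see the strings they are added to. Thus the adversary's view after step 1 is independent of $(U_{H,t})_t$ given $(U_{A,t})_t$.

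Let $W=(U_A,(b_i(U_i))_{i\in H})$, and let $\kappa(W)$ be the conditional p.m.f. of $U_H$ given $W$ under $R$. Define $W_t$ from $U_t$ in the same way, and put $\kappa_t=\kappa(W_t)$. Add $(W_t)_t$ to the adversary's view. Given this view after step 2, the $U_{H,t}$ are independent with laws $\kappa_t$. Let $\mu$ be the law of $(\kappa(W),b)$ under $R$.

**Claim 8.** Except with probability $o(1)$, either the protocol aborts or the type of $(\kappa_t,\beta_t)_{t\in\mathcal T_0}$ is within $o(1)$ of $\mu$.

*Proof.* Fix an honest user $j$. For $t\in\mathcal T_j$, let $\bar\kappa_t$ be the value of $\kappa(W)$ computed from the tuple reported to $j$. Write $e_t=e_{U_{H,t}}$. With averages taken over $t\in\mathcal T_j$,
$$\operatorname{avg}\|\kappa_t-\bar\kappa_t\|^2=\operatorname{avg}\|e_t-\bar\kappa_t\|^2-\operatorname{avg}\|e_t-\kappa_t\|^2-2\operatorname{avg}\,(e_t-\kappa_t)\cdot(\kappa_t-\bar\kappa_t).$$
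Let $\lambda'=\mathbb E_R\|e_{U_H}-\kappa(W)\|^2$. We consider the three averages on the right in turn.

- The first is the mean of $\|e_{U_H}-\kappa(W)\|^2$ under the reported type. It is within $2N^{-1/3}$ of $\lambda'$ if $j$ does not complain.
- The second converges in probability to $\lambda'$, by the law of large numbers.
- The adversary chooses its reports without seeing the honest reports to $j$. Given its view at that time, the terms of the third average are independent, bounded and of mean zero. So this average converges to zero in probability.

The function $\kappa$ takes finitely many values. Hence, except with probability $o(1)$, either $j$ complains or $\kappa_t=\bar\kappa_t$ for all but an $o(1)$ fraction of $\mathcal T_j$.

If $j$ does not complain, $\beta_t$ is the value of $b$ on the reported tuple. So the type of $(\bar\kappa_t,\beta_t)$ on $\mathcal T_j$ is within $N^{-1/3}$ of $\mu$. The type of $(\kappa_t,\beta_t)$ on $\mathcal T_j$ is then within $o(1)$ of $\mu$.

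Finally, the whole sequence $(\kappa_t,\beta_t)_{t\in[N]}$ was fixed before the partition was drawn. Its types on $\mathcal T_0$ and $\mathcal T_j$ therefore differ by $o(1)$, except with probability $o(1)$. ∎

We now construct the channel required by Definition 2. Let $U^*$ have law $R^*$, and let $\kappa^*=\kappa(U_A^*,\mathbf 1)$, where $\mathbf 1$ means that all honest bits equal 1. Given $U_A^*$, the law of $U_H^*$ is $\kappa^*$. The law of $\kappa^*$ is the first marginal of $\mu$ conditioned on $b=1$.

A simulator that is given $U^*_A$ runs steps 1–3 against the adversary, generating the source and playing the honest users itself. If this run leads to an abort, it sets $F=1$. Otherwise it sets $F=0$ and selects $J$ uniformly from
$$\{t\in\mathcal T_0:\beta_t=1,\ \kappa_t=\kappa^*\},$$
or arbitrarily if this set is empty. It outputs the resulting view of the adversary.

The view up to the end of step 3 has the same law in the real and simulated experiments. Step 3 does not use the honest values indexed by $\mathcal T_0$, so in the real experiment these still have conditional laws $\kappa_t$. Given a view with no abort, both experiments therefore continue in three steps:

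1. A p.m.f. is drawn, namely $\kappa_J$ in the real experiment and $\kappa^*$ in the simulated one.
2. The index $J$ is uniform among the eligible indices having that p.m.f.
3. The honest values, $U_{H,J}$ or $U_H^*$ respectively, are drawn from that p.m.f.

Only the law in the first step differs. By Claim 8 and $R(b=1)>0$, it differs by $o(1)$ outside an event of probability $o(1)$. So the two experiments are within $o(1)$ in total variation.

Apply the output maps of $\Pi$ to the honest values. By (2), replacing $U_A^*$ by $S(Y_A)$ and the honest outputs by $Y_H$ costs at most $2\epsilon$ more. Composing $S$ with the simulator gives the required channel. Protocol 3 is thus $3\epsilon$-robust for large $N$. This proves (a)⇒(b) and completes the proof of Theorem 4. ∎

## Appendix: Proof of Remark 3

Let $k=3$ and $s=2$, with no source. Let $Y_i=c+ai\in\mathbb F_5$, where $a$ is uniform on $\mathbb F_5$ and $c$ is an independent bit with $\Pr(c=1)=p$. Any two outputs determine the third, so no pair is linked. By Theorem 4 the target is privately samplable for every $p$.

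Suppose that a protocol as in Section III is $0$-private. Fix its message and output maps. The probability that the outputs encode $c=1$ is a polynomial with integer coefficients in the probabilities of the users' private random variables. Discard values of probability zero, and eliminate one probability for each user by normalization.

Each $Y_i$ is independent of $c$. By (1), each user's private randomness is then independent of $c$ too. Every partial derivative of the polynomial is a difference of two conditional probabilities of $c=1$ given one user's randomness, so it vanishes. Thus $p$ is a critical value of a polynomial with integer coefficients, and is algebraic. For transcendental $p$, no $0$-private protocol exists. ∎

## References

[1] P. Gács and J. Körner, "Common information is far less than mutual information," *Problems of Control and Information Theory*, vol. 2, 1973.

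[2] S. Wolf and J. Wullschleger, "New monotones and lower bounds in unconditional two-party computation," *IEEE Transactions on Information Theory*, vol. 54, no. 6, 2008.

[3] V. M. Prabhakaran and M. M. Prabhakaran, "Assisted common information with an application to secure two-party sampling," *IEEE Transactions on Information Theory*, vol. 60, no. 6, 2014.

[4] J. Kilian, "More general completeness theorems for secure two-party computation," in *STOC*, 2000.

[5] H. K. Maji, M. Prabhakaran, and M. Rosulek, "A unified characterization of completeness and triviality for secure function evaluation," in *INDOCRYPT*, 2012.

[6] M. Ben-Or, S. Goldwasser, and A. Wigderson, "Completeness theorems for non-cryptographic fault-tolerant distributed computation," in *STOC*, 1988.

[7] D. Chaum, C. Crépeau, and I. Damgård, "Multiparty unconditionally secure protocols," in *STOC*, 1988.

[8] M. M. Prabhakaran and V. M. Prabhakaran, "On secure multiparty sampling for more than two parties," in *IEEE Information Theory Workshop*, 2012.

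[9] H. K. P. Anilkumar, K. Jain, M. Prabhakaran, and V. M. Prabhakaran, "Towards characterizing secure samplability," in *ITC 2026*, LIPIcs vol. 385, pp. 6:1–6:21, 2026.

[10] H. K. P. Anilkumar, N. Sangwan, V. Narayanan, and V. M. Prabhakaran, "Byzantine distributed function computation," arXiv preprint, March 2025.

[11] B. Chor and E. Kushilevitz, "A zero-one law for Boolean privacy," *SIAM Journal on Discrete Mathematics*, vol. 4, no. 1, 1991.

[12] B. Chor and Y. Ishai, "On privacy and partition arguments," *Information and Computation*, vol. 167, no. 1, 2001.

[13] M. Hirt and U. Maurer, "Player simulation and general adversary structures in perfect multiparty computation," *Journal of Cryptology*, vol. 13, no. 1, 2000.

[14] D. Kraschewski, H. K. Maji, M. Prabhakaran, and A. Sahai, "A full characterization of completeness for two-party randomized function evaluation," in *EUROCRYPT*, 2014.

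[15] R. Kumaresan, S. Raghuraman, and A. Sealfon, "Network oblivious transfer," in *CRYPTO*, 2016.

[16] K. Auinger, J. Bitterlich, and M. Otto, "Finite approximation of free groups I: the $F$-inverse cover problem," arXiv:2208.03273.

[17] M. Fitzi, S. Wolf, and J. Wullschleger, "Pseudo-signatures, broadcast, and multi-party computation from correlated randomness," in *CRYPTO*, 2004.

[18] Y. Ishai, M. Prabhakaran, and A. Sahai, "Founding cryptography on oblivious transfer – efficiently," in *CRYPTO*, 2008.
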